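\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\RB}{\mathsf{RB}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\CT}{\mathsf{ComTrias}}
\newcommand{\Lie}{\mathsf{Lie}}
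\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ac}{\text{\textup{!`}}}
\newcommand{\cc}{\circledcirc}

\begin{document}

\title[Homotopy Rota-Baxter operators over an operad]{Homotopy Rota-Baxter operators over an arbitrary operad and Koszulness of splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an operad $\cP$ without constants or unary operations, we construct a minimal dg operad of homotopy $\cP$-algebras with a homotopy Rota-Baxter operator of weight $\lambda$. We give a necessary and sufficient condition, independent of $\lambda$, for it to resolve the operad of Rota-Baxter $\cP$-algebras. When $\cP$ is a binary Koszul operad, the condition is that the Hadamard product $\Perm\otimes\cP^!$ be Koszul, and the same condition governs $\cO$-operators. Besides the known associative and Lie cases, this gives explicit minimal models for commutative, Poisson, pre-Lie, permutative, Leibniz, Zinbiel, dendriform and diassociative Rota-Baxter algebras of any weight. The condition fails for a nilpotent Koszul operad.
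\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

This paper determines for which types of algebras the homotopy Rota-Baxter operators give a resolution of the strict ones.

\subsection{Background and motivation}

A Rota-Baxter operator of weight $\lambda$ for a binary product is a linear map $T$ with
\[
T(x)T(y)=T\big(T(x)y+xT(y)+\lambda xy\big).
\]
The notion makes sense for algebras over any operad $\cP$, and such an operator splits each operation of $\cP$ into several pieces \cite{BBGN,PBG}. In this way Lie algebras lead to pre-Lie and post-Lie algebras. The identity is not quadratic, so Koszul duality does not directly supply its homotopy version.

Tang, Bai, Guo and Sheng \cite{TBGS} defined homotopy Rota-Baxter operators and homotopy $\cO$-operators of any weight on graded Lie algebras, and characterized them as Maurer-Cartan elements. They proposed a square of four structures, in which the bracket, the operator, both or neither are relaxed up to homotopy. Lazarev, Sheng and Tang extended the Maurer-Cartan description to $L_\infty$-algebras and related it to homotopy pre-Lie and post-Lie algebras \cite{LST1,LST2}.

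A Maurer-Cartan description does not by itself show that the resulting dg operad is a resolution. Dotsenko and Khoroshkin \cite{DK13} used Gr\"obner bases to find the generators of resolutions in the commutative and associative cases. Minimal models with explicit differentials were obtained, for any weight, by Wang and Zhou \cite{WZ} for associative algebras and recently by Chen, Wang and Zhou \cite{CWZ} for Lie algebras. Their proofs work with the tree monomials of the particular operad. Wang and Zhou asked for a general approach, and also for a treatment of the relative Lie case.

These models share a pattern. If the minimal model $\cP_\infty$ of $\cP$ has generators $E$, then the model of the Rota-Baxter operad has generators $E\oplus\bk T\oplus sE$, where $se$ is a homotopy for the Rota-Baxter identity of $e$. It is natural to ask whether this pattern persists for every operad, or at least for every Koszul operad.

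\subsection{Approach of the paper}

A dg operad $\cM_\lambda(\cP)$ of this shape exists for every $\cP$. Let $\Pre(\cP_\infty)$ be the splitting of $\cP_\infty$; for Lie algebras it governs pre-Lie$_\infty$ algebras. Our main result, Theorem~\ref{thm:main}, says that for every weight $\lambda$, degree $j$ and arity $n$,
\[
H_j\big(\cM_\lambda(\cP)(n)\big)=0\quad\Longleftrightarrow\quad H_j\big(\Pre(\cP_\infty)(n)\big)=0 .
\]
For a binary Koszul operad $\cP$ it follows that
\begin{equation}\label{eq:intro}
\cM_\lambda(\cP)\text{ is a minimal model}\quad\Longleftrightarrow\quad \Perm\otimes\cP^!\text{ is Koszul}.
\end{equation}
Thus the non-quadratic problem is equivalent to a quadratic one. For Lie and associative algebras, the right hand side is the classical Koszulness of the permutative and diassociative operads. We verify it for many other operads, and we show that it can fail.

The proof attaches a hyperplane arrangement to each tree, and regards $T$ on an edge as the reciprocal of a linear form. The use of rational functions goes back to Chapoton's operad of moulds \cite{Ch}; Dotsenko and Shadrin \cite{DS} describe the commutative Rota-Baxter operad in this way. We use it one tree at a time, so that it applies to any $\cP_\infty$. We then decompose the resulting complex by partial fractions, following Brion and Vergne \cite{BV} and Terao \cite{Te}. The weight is removed by a projection onto polar parts of the kind studied by Guo, Paycha and Zhang \cite{GPZ}.

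We do not treat the curvature term $T_0$ allowed in \cite{TBGS}, and we do not determine the minimal model when the criterion fails.

\subsection{Outline of the paper}

In Section~\ref{sec:model} we construct $\cM_\lambda(\cP)$, give a closed formula for its differential when $\cP$ is Koszul (Theorem~\ref{thm:formula}), and compare it with the other corners of the square of \cite{TBGS} (Corollary~\ref{cor:square}). In Section~\ref{sec:hom} we decompose its homology and prove the criterion for Rota-Baxter operators (Theorem~\ref{thm:main}) and for $\cO$-operators (Theorem~\ref{thm:rel}). Section~\ref{sec:ex} gives sufficient conditions for the criterion (Theorems~\ref{thm:pbw} and~\ref{thm:gb}), the examples, and a counterexample (Example~\ref{ex:nil}).

\medskip
\noindent
{\bf Notation.} The field $\bk$ has characteristic zero and $\lambda\in\bk$. Gradings are homological, operads are indexed by finite sets, and other conventions follow \cite{LV}. Throughout, $\cP$ is an operad of vector spaces with $\cP(0)=0$ and $\cP(1)=\bk$. Its minimal model \cite{Ma} is $\cP_\infty=(\cF(E),d)$, where $\cF$ denotes the free operad. Thus $E$ lies in arities $\ge2$ and degrees $\ge0$, and $d$ is decomposable. Binary operads are assumed to be finitely generated.

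\section{Homotopy Rota-Baxter operators of weight $\lambda$}\label{sec:model}

In this section we describe strict Rota-Baxter operators on $\cP_\infty$-algebras by commutative rings attached to trees. Resolving these rings gives the homotopy operators.

\subsection{Rota-Baxter operators and trees}

Let $\cQ$ be $\cP$ or $\cP_\infty$, and adjoin freely a unary operation $T$ of degree $0$ with $dT=0$. For $q\in\cQ(S)$, $|S|\geq 2$, and $I\subset S$, let $q^I$ be the result of putting $T$ on every input outside $I$. Set
\[
q^*=\sum_{\emptyset\ne I\subset S}\lambda^{|I|-1}q^I,\qquad \rho(q)=q^\emptyset-T\circ q^* .
\]

\begin{defi}[\cite{BBGN,PBG}]
The {\bf Rota-Baxter operad} $\RB_\lambda(\cQ)$ is the quotient of the coproduct $\cQ\sqcup\bk[T]$ by the ideal generated by all $\rho(q)$.
\end{defi}

For $j\in S$ and $q'\in\cQ(S')$ we have, modulo $\rho(q')$,
\begin{equation}\label{eq:comp}
(q\circ_jq')^K=
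\begin{cases}
q^{(K\setminus S')\cup\{j\}}\circ_j (q')^{K\cap S'},&K\cap S'\ne\emptyset,\\
q^K\circ_j(q')^*,&K\cap S'=\emptyset.
\end{cases}
\end{equation}
Summing over $K$ gives $(q\circ_jq')^*=q^*\circ_j(q')^*$. Hence $\rho(q\circ_jq')$ lies in the ideal generated by $\rho(q)$ and $\rho(q')$, and it is enough to impose $\rho$ on generators. In particular $H_0(\RB_\lambda(\cP_\infty))=\RB_\lambda(\cP)$.

A {\bf tree} on a nonempty finite set $S$ is a family $\tau$ of nonempty subsets of $S$, any two of them nested or disjoint, which contains $S$ and all singletons. Its members are called edges. An edge $v$ with $|v|\ge2$ also names the vertex whose output it is. The set $\inp(v)$ of inputs of $v$ consists of the maximal edges properly contained in $v$. We have $\cF(E)(S)=\bigoplus_\tau E(\tau)$, where $E(\tau)=\bigotimes_vE(\inp(v))$.

Record a copy of $T$ on the edge $I$ by a variable $t_I$. The relation $\rho$ at a vertex $v$ becomes the polynomial
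\[
\rho_v=\prod_{J\in\inp(v)}t_J-t_v\sum_{\emptyset\ne A\subset\inp(v)}\lambda^{|A|-1}\prod_{J\in\inp(v)\setminus A}t_J .
\]
Therefore
\begin{equation}\label{eq:tree}
\RB_\lambda(\cP_\infty)(S)=\bigoplus_\tau E(\tau)\otimes R^\lambda_\tau,\qquad R^\lambda_\tau=\bk[t_I:I\in\tau]/(\rho_v)_v .
\end{equation}
For $\tau\subset\tau'$, the computation following \eqref{eq:comp} shows that $t_I\mapsto t_I$ defines a homomorphism $R_\tau^\lambda\to R^\lambda_{\tau'}$. The differential of \eqref{eq:tree} is the sum of the components $E(\tau)\to E(\tau')$ of $d$, tensored with these homomorphisms. We call a family of linear maps indexed by trees {\bf natural} if it commutes with these homomorphisms. A natural family induces a chain map.

Let $Z$ be the vector space with basis $(z_i)_{i\in S}$, and put $z_I=\sum_{i\in I}z_i$. The support of a monomial is the set of edges $I$ such that $t_I$ divides it. The monomial is {\bf normal} if its support contains none of the sets $\inp(v)$. For $\lambda=0$ the next lemma is a case of the broken circuit basis of \cite{PS}.

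\begin{lem}\label{lem:basis}
\begin{enumerate}
\item The Koszul complex of the elements $\rho_v$ has homology only in degree $0$, and the normal monomials form a basis of $R^\lambda_\tau$.
\item The vectors $z_I$, for $I$ in the support of a normal monomial, are linearly independent.
\item The assignment $t_I\mapsto1/z_I$ embeds $R^0_\tau$ in the field $\bk(z_i:i\in S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a degree-lexicographic order with $t_J>t_I$ for $J\subsetneq I$. The leading monomial of $\rho_v$ is $\prod_{J\in\inp(v)}t_J$. These monomials are pairwise coprime, which gives both assertions.

(2) Let $N$ be the support and let $I\in N$. Starting at $I$ and always passing to an input outside $N$, we reach an element of $I$ which lies in no smaller member of $N$. So the vectors $z_I$ form a triangular system.

(3) The map is well defined since $z_v=\sum_{J\in\inp(v)}z_J$. We show by induction on $|S|$ that the images of the normal monomials are independent. This is clear for $|S|=1$. Otherwise, take a nontrivial relation among them and a vertex $v$ whose inputs are singletons.

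Suppose that $t_{\{i\}}$ occurs for some $i\in v$, with highest exponent $a\geq1$. Multiply by $z_i^a$ and put $z_i=0$. None of the surviving monomials contains all the $t_{\{j\}}$ with $j\in v\setminus\{i\}$. Hence they become distinct normal monomials of the tree obtained by deleting $i$. (If $v=\{i,j\}$, then $t_{\{j\}}$ is absent and $t_v$ takes its place.) This contradicts the induction hypothesis. So no such $t_{\{i\}}$ occurs. But then we have a relation for the tree in which $v$ is collapsed to a leaf with variable $z_v$, again a contradiction.
\end{proof}

\begin{defi}
Let $\Pre(\cP_\infty)$ be the suboperad of $\RB_0(\cP_\infty)$ generated by the elements $q^{\{i\}}$. Let $\Post_\lambda(\cP_\infty)$ be the suboperad of $\RB_\lambda(\cP_\infty)$ generated by the $q^I$ with $I\ne\emptyset$. We say that $\cP$ {\bf splits exactly} if $\Pre(\cP_\infty)$ has homology only in degree $0$.
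\end{defi}

These are dg suboperads, since $d(q^I)=(dq)^I$. By \eqref{eq:comp} it suffices to take $q\in E$. A composite of such generators along $\tau$ is given by an element of $E(\tau)$ and a nonempty set of inputs without $T$ at each vertex. Hence, in \eqref{eq:tree}:
\begin{itemize}
\item $\Post_\lambda(\cP_\infty)(S)$ is spanned by the square-free normal monomials prime to $t_S$;
\item $\Pre(\cP_\infty)(S)$ is spanned by those of them which omit exactly one input at each vertex, that is, those of degree $|S|-1$.
\end{itemize}
By Lemma~\ref{lem:basis}(1), the underlying graded operads are free on the elements $e^I$, respectively $e^{\{i\}}$, with $e\in E$. Their differentials are computed by \eqref{eq:comp}. Thus
\[
\Pre(\cP):=H_0(\Pre(\cP_\infty)),\qquad \Post(\cP):=H_0(\Post_1(\cP_\infty))
\]
are the usual splittings of $\cP$ \cite{BBGN,GK,PBG}.

\subsection{The operad of homotopy Rota-Baxter algebras}

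Put $\cM=\cF(E\oplus\bk T\oplus sE)$, and let $\pi:\cM\to\RB_\lambda(\cP_\infty)$ be the surjection which kills $sE$. Let $\cM^{\ge2}$ be the span of the trees with at least two non-unary vertices.

\begin{defi}
A differential on the operad $\cM$ is {\bf admissible} if it extends that of $\cP_\infty$, kills $T$, and satisfies
\[
d(se)-\rho(e)\in\ker\pi\cap\cM^{\ge2}\qquad(e\in E).
\]
We write $\cM_\lambda(\cP)$ for $\cM$ with any admissible differential. Its algebras are called {\bf homotopy Rota-Baxter $\cP$-algebras of weight $\lambda$}.
\end{defi}

An admissible differential is decomposable. If we order the generators by arity, with $E(n)$ before $sE(n)$, then the differential of a generator involves only earlier ones. So $\cM_\lambda(\cP)$ is a minimal cofibrant dg operad.

\begin{pro}\label{pro:model}
Admissible differentials exist. For each of them, $\pi$ is a quasi-isomorphism. In particular $H_0(\cM_\lambda(\cP))=\RB_\lambda(\cP)$.
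\end{pro}

\begin{proof}
For an admissible differential, $\pi$ is a chain map. Filter both sides by the number of non-unary vertices; this filtration is finite in each arity. Record the vertices labelled by $sE$ by odd variables $\xi_v$. The associated graded complex of $\cM(S)$ is
\begin{equation}\label{eq:kos}
\bigoplus_\tau E(\tau)\otimes\bk[t_I:I\in\tau]\otimes\Lambda(\xi_v)_v,\qquad d\xi_v=\rho_v .
\end{equation}
By Lemma~\ref{lem:basis}(1), $\pi$ is a quasi-isomorphism on each graded piece, hence a quasi-isomorphism.

For existence, suppose that $d$ has been defined on the generators of arity less than $n$. These are the only ones occurring in $\cM^{\ge2}(n)$. The same filtration shows that $N=\ker\pi\cap\cM^{\ge2}(n)$ is acyclic. For $e\in E(n)$, the element $d\rho(e)=\rho(de)$ is a cycle of $N$. As the characteristic is zero, there is an equivariant map $h:E(n)\to N$ with $dh(e)=-\rho(de)$. Set $d(se)=\rho(e)+h(e)$.
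\end{proof}

For the rest of this section let $\cP$ be Koszul, so that $\cP_\infty=\Omega\cP^{\ac}$ and $E=s^{-1}\overline{\cP^{\ac}}$. Let $f,g,h\in\Hom_{\mathbb S}(\cP^{\ac},\cM)$ with $g$ of degree $0$. Define $f\cc g$ by decomposing into two levels, applying $f$ at the root and $g$ at all other vertices, and composing. Let $f\cc(g;h)$ be the sum of the terms in which one copy of $g$ is replaced by $h$. The product $\cc$ is associative, with unit $\iota$ given by the counit of $\cP^{\ac}$, and $f\star h=f\cc(\iota;h)$ is the convolution pre-Lie product. Linearizing associativity gives
\begin{equation}\label{eq:rules}
(f\cc g)\star h=f\cc(g;g\star h),\qquad (f\star h)\cc g=f\cc(g;h\cc g).
\end{equation}

Let $m:\cP^{\ac}\to E$ be the canonical map of degree $-1$. Define $\bT$ of degree $0$ by $\bT(\mathrm{id})=T$ and $\bT(c)=-s\,m(c)$ for $c\in\overline{\cP^{\ac}}$. Extend scalars to $\bk[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$ and define $m_\bT$ by
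\[
m\cc(\bT+\varepsilon\iota)=m\cc\bT+\varepsilon\, m_\bT .
\]
The following formula is a homotopy form of the familiar fact that the graph of a Rota-Baxter operator is a subalgebra. It is modelled on the identities of \cite{TBGS,WZ}.

\begin{thm}\label{thm:formula}
An admissible differential is given by
\begin{equation}\label{eq:diff}
dm=-m\star m,\qquad d\bT=\bT\star m_\bT-m\cc\bT .
\end{equation}
\end{thm}

\begin{proof}
The first equation is the cobar differential. Put $F=\bT+\varepsilon\iota$. Since $\iota\star m_\bT=m_\bT$, we have $dF=F\star m_\bT-m\cc F$. By \eqref{eq:rules},
\[
d(m\cc F)=-(m\star m)\cc F-m\cc(F;F\star m_\bT-m\cc F)=-(m\cc F)\star m_\bT .
\]
The coefficients of $1$ and $\varepsilon$ give $d(m\cc\bT)=-(m\cc\bT)\star m_\bT$ and $dm_\bT=-m_\bT\star m_\bT$. Hence
\[
d^2\bT=(\bT\star m_\bT)\star m_\bT-\bT\star(m_\bT\star m_\bT),
\]
which vanishes by the pre-Lie identity because $m_\bT$ is odd. Finally, every term of $d\bT(c)$ has exactly one vertex from $E$, and the terms with no vertex from $sE$ add up to $-\rho(m(c))$.
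\end{proof}

With this differential, put $\cM^{\mathrm{op}}_\lambda(\cP)=\cP\sqcup_{\cP_\infty}\cM_\lambda(\cP)$. Its algebras are strict dg $\cP$-algebras with a homotopy operator. For graded Lie algebras, after a shift of degrees, the equation $\bT\star m_\bT=m\cc\bT$ is the defining identity of \cite[Section~2.2]{TBGS} with $T_0=0$. The square proposed there is the case $\cP=\Lie$ of the following one.

\begin{cor}\label{cor:square}
In the commutative square
\[
\xymatrix{\cM_\lambda(\cP)\ar[r]^-{\pi}\ar[d]&\RB_\lambda(\cP_\infty)\ar[d]\\ \cM^{\mathrm{op}}_\lambda(\cP)\ar[r]&\RB_\lambda(\cP)}
\]
both arrows leaving $\cM_\lambda(\cP)$ are quasi-isomorphisms. Moreover, the inclusion of $\Post_\lambda(\cP_\infty)$ lifts along $\pi$ to a morphism of dg operads.
\end{cor}

\begin{proof}
For the left arrow, filter by the sum of $(\text{arity}-1)$ over the vertices from $sE$. Every term of $d\bT(c)$ lowers this number. The associated graded map is therefore a direct sum of tensor products of identity maps and components of $\cP_\infty\to\cP$, so it is a quasi-isomorphism. The lift exists because $\Post_\lambda(\cP_\infty)$ is cofibrant and $\pi$ is a surjective quasi-isomorphism.
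\end{proof}

For Lie algebras, explicit homotopy post-Lie structures of this kind are constructed in \cite{LST2}.

\section{Homology of the homotopy Rota-Baxter operad}\label{sec:hom}

In this section we decompose the rings $R^\lambda_\tau$ naturally in $\tau$, first in weight zero and then in any weight. The main theorem follows by inserting the decomposition in \eqref{eq:tree}.

\subsection{Partial fractions and independence of the weight}

Fix $S$, and let $V$ range over the subspaces of $Z$ spanned by some of the vectors $z_I$, $I\subset S$. The {\bf span} of a monomial is the subspace spanned by the $z_I$ with $I$ in its support. Let $R_{\tau,V}\subset R^0_\tau$ be spanned by the monomials with span $V$, and let $L_{\tau,V}$ be its part of degree $\dim V$ in the $t_I$. We regard their elements as rational functions, by Lemma~\ref{lem:basis}(3). Parts (1) and (2) below are instances of results in \cite{BV,Te}.

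\begin{lem}\label{lem:flat}
\begin{enumerate}
\item We have $R^0_\tau=\bigoplus_VR_{\tau,V}$, and the normal monomials with span $V$ form a basis of $R_{\tau,V}$. The square-free ones form a basis of $L_{\tau,V}$.
\item Differentiation gives a natural isomorphism $\Sym(V^*)\otimes L_{\tau,V}\to R_{\tau,V}$.
\item There are natural maps $L_{\tau,V}\to L_{\tau,Z}\to L_{\tau,V}$ whose composite is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\lambda=0$, all monomials of $\rho_v$ have the same degree and the same span. This remains true after multiplication by a monomial. So $R^0_\tau$ is graded by degree and span, and we apply Lemma~\ref{lem:basis}(1) and (2).

(2) Let $N$ be the support of a normal monomial with span $V$. The $z_I$ with $I\in N$ form a basis of $V$. Monomials in the dual basis, acting as differential operators, send $\prod_{I\in N}z_I^{-1}$ to nonzero multiples of the monomials with support $N$, each exactly once. Now use (1).

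(3) Since $Z$ is obtained from $V$ by adjoining basis vectors, it suffices to compare $V$ with $V'=V\oplus\bk z_i$. Multiplication by $1/z_i$ maps $L_{\tau,V}$ to $L_{\tau,V'}$, because every tree contains $\{i\}$. In the other direction, regard $f\in L_{\tau,V'}$ as a rational function of $z_i$ over the fraction field of $\Sym(V)$. Let $r(f)$ be the coefficient of $z_i^{-1}$ in its expansion at infinity. Suppose that $f$ is the reciprocal of the product of a basis of $V'$. If two or more of its factors lie outside $V$, then $r(f)=0$. Otherwise exactly one does, the others form a basis of $V$, and $r(f)$ is a multiple of the reciprocal of their product. So $r$ maps $L_{\tau,V'}$ to $L_{\tau,V}$, and it is a retraction. Neither map depends on $\tau$.
\end{proof}

\begin{lem}\label{lem:weight}
There is a natural linear isomorphism $\Phi:R^\lambda_\tau\to R^0_\tau$ which sends each normal monomial $\mu$ to $\mu$ plus a linear combination of proper divisors of $\mu$.
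\end{lem}

\begin{proof}
Assume $\lambda\ne0$. Give $Z$ the bilinear form for which the $z_i$ are orthonormal. Each $V$ is defined over $\mathbb Q$, so $Z=V\oplus V^\perp$. We claim that
\begin{equation}\label{eq:polar}
A_\tau:=\Sym(Z)[z_I^{-1}:I\in\tau]=\bigoplus_V\Sym(V^\perp)\otimes R_{\tau,V}.
\end{equation}

The ring $A_\tau$ is spanned by products $\psi\mu$, where $\psi$ is a polynomial and $\mu$ is normal, say with support $N$ and span $V$. Write $\psi$ as a polynomial in the $z_I$, $I\in N$, with coefficients in $\Sym(V^\perp)$. Each term of positive degree in these $z_I$ cancels a factor of $\mu$. By induction on the degree of $\mu$,
\begin{equation}\label{eq:reduce}
\psi\mu=\sum_{\mu'\mid\mu}\psi_{\mu'}\mu',\qquad \psi_{\mu'}\in\Sym\big(\mathrm{span}(\mu')^\perp\big),\quad \psi_\mu(0)=\psi(0).
\end{equation}
So the right hand side of \eqref{eq:polar} spans $A_\tau$.

Suppose that $\sum_Vf_V=0$ with $f_V$ in the summand indexed by $V$, and let $V$ be maximal with $f_V\neq0$. For each other $V'$ with $f_{V'}\ne0$, choose $\eta\in Z^*$ which vanishes on $V'$ but not on $V$. The derivation $\partial_\eta$ preserves all the summands, and some power of it kills $f_{V'}$. It is injective on the summand indexed by $V$: on the part of highest degree in $\Sym(V^\perp)$ it acts as $1\otimes\eta|_V$, which is injective by Lemma~\ref{lem:flat}(2). Applying a product of such powers gives $f_V=0$, a contradiction. This proves \eqref{eq:polar}.

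Evaluating each factor $\Sym(V^\perp)$ at $0$ defines a natural projection $p:A_\tau\to R^0_\tau$. It preserves the degree of homogeneity in $z$, so it kills all components of positive degree. Applying it degree by degree, we extend it to $\bk[[z_i:i\in S]][z_I^{-1}:I\in\tau]$. The substitution
\[
t_I\longmapsto\frac{\lambda}{e^{\lambda z_I}-1}=\frac1{z_I}\Big(1-\frac{\lambda z_I}{2}+\cdots\Big)
\]
defines a natural homomorphism from $R_\tau^\lambda$ to this ring. Indeed, after the substitution $t_J+\lambda=t_Je^{\lambda z_J}$, so it kills
\[
\lambda\rho_v=\lambda\prod_J t_J-t_v\Big(\prod_J(t_J+\lambda)-\prod_J t_J\Big).
\]
Let $\Phi$ be the substitution followed by $p$. A normal monomial $\mu$ is first sent to $\psi\mu$, where $\psi$ is a power series with $\psi(0)=1$. By \eqref{eq:reduce}, $\Phi(\mu)$ has the stated form. Hence $\Phi$ is unitriangular in the bases of normal monomials, and so bijective.
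\end{proof}

\subsection{The criterion}

Consider the subcomplexes
\[
K_V=\bigoplus_\tau E(\tau)\otimes L_{\tau,V}\subset\RB_0(\cP_\infty)(S).
\]

\begin{thm}\label{thm:dec}
There are isomorphisms of complexes, compatible with permutations of $S$,
\begin{gather*}
\RB_\lambda(\cP_\infty)(S)\cong\bigoplus_V\Sym(V^*)\otimes K_V,\qquad
\Post_\lambda(\cP_\infty)(S)\cong\bigoplus_{z_S\notin V}K_V,\\
\Pre(\cP_\infty)(S)=\bigoplus_{z_S\notin V,\ \dim V=|S|-1}K_V\cong K_Z .
\end{gather*}
Moreover, each complex $K_V$ is isomorphic to a direct summand of $K_Z$.
\end{thm}

\begin{proof}
The first isomorphism follows from \eqref{eq:tree} and Lemmas~\ref{lem:flat} and~\ref{lem:weight}. The set of square-free normal monomials prime to $t_S$ is closed under taking divisors. Hence $\Phi$ maps $\Post_\lambda(\cP_\infty)(S)$ onto $\Post_0(\cP_\infty)(S)$.

The edge $S$ is not an input of any vertex, so multiplication by $t_S$ preserves normality. By Lemma~\ref{lem:basis}(2), a normal monomial is therefore prime to $t_S$ exactly when its span does not contain $z_S$. This gives the sums for $\Post_0$ and $\Pre$. It also shows that multiplication by $t_S$, which is a chain map, takes $\Pre(\cP_\infty)(S)$ bijectively onto $K_Z$. None of these maps involves a choice, so they are equivariant. The last assertion is Lemma~\ref{lem:flat}(3).
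\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
The graded $\mathbb S$-module $H_*(\cM_\lambda(\cP))$ is independent of $\lambda$ and of the admissible differential. For all $j$ and $n$, the spaces
\[
H_j\big(\cM_\lambda(\cP)(n)\big),\qquad H_j\big(\Post_\lambda(\cP_\infty)(n)\big),\qquad H_j\big(\Pre(\cP_\infty)(n)\big)
\]
are either all zero or all nonzero. In particular, the following are equivalent:
\begin{enumerate}
\item $\cM_\lambda(\cP)$ is a minimal model of $\RB_\lambda(\cP)$ for some $\lambda$ and some admissible differential;
\item this holds for every $\lambda$ and every admissible differential;
\item $\cP$ splits exactly.
\end{enumerate}
If $\cP$ is a binary Koszul operad, they are also equivalent to each of:
\begin{enumerate}
\setcounter{enumi}{3}
\item the Hadamard product $\Perm\otimes\cP^!$, or equivalently $\Pre(\cP)$, is Koszul;
\item the Hadamard product $\CT\otimes\cP^!$, or equivalently $\Post(\cP)$, is Koszul.
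\end{enumerate}
\end{thm}

\begin{proof}
Independence follows from Proposition~\ref{pro:model} and Theorem~\ref{thm:dec}. By the same results, each of the three spaces is a direct sum of summands of $H_j(K_Z)$, and contains a copy of $H_j(K_Z)$. This proves the second assertion. Since $H_0(\cM_\lambda(\cP))=\RB_\lambda(\cP)$, conditions (1)--(3) are equivalent.

Let $\cP$ be binary and Koszul. The operad $\CT$ of commutative trialgebras has a basis $u_I$ indexed by the nonempty sets of inputs. Its composition is $u_I\circ_ju_J=u_{(I\setminus\{j\})\cup J}$ if $j\in I$, and $u_I\circ_ju_J=u_I$ otherwise. The singletons span the suboperad $\Perm$. Formula \eqref{eq:comp} is the transpose of this rule, so
\[
\Pre(\cP_\infty)=\Omega(\Perm^*\otimes\cP^{\ac}),\qquad\Post_1(\cP_\infty)=\Omega(\CT^*\otimes\cP^{\ac}).
\]
Up to operadic suspension, these are the cobar constructions of the linear duals of $\Perm\otimes\cP^!$ and $\CT\otimes\cP^!$, with the binary trees in degree $0$. The two Hadamard products are the quadratic duals of $\Pre(\cP)$ and $\Post(\cP)$ \cite{Val,BBGN,GK}. Thus concentration of the homology in degree $0$ is precisely their Koszulness.
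\end{proof}

Taking $j=0$ gives a statement about strict algebras which needs no hypothesis on $\cP$.

\begin{cor}
The $\mathbb S$-modules $\RB_\lambda(\cP)$ and $\RB_0(\cP)$ are isomorphic.
\end{cor}

\begin{ex}\label{ex:first}
Let $\cP$ be the Lie, associative, commutative or dendriform operad. Then $\Perm\otimes\cP^!$ is, respectively, $\Perm$, the diassociative operad, the Leibniz operad, or the dual of the operad of quadri-algebras. All four are Koszul \cite{LV,Val}. So \eqref{eq:diff} defines a minimal model, and all arrows of Corollary~\ref{cor:square} are quasi-isomorphisms. The minimal models in the first two cases are due to \cite{CWZ} and \cite{WZ}.
\end{ex}

\subsection{Homotopy $\cO$-operators}

Let $\cP$ be Koszul. We define a dg operad $\cM^{\mathrm{rel}}_\lambda(\cP)$ with two colours $\g$ and $\h$. It has a copy of $E(S)$ for each colouring of $S$, with output $\h$ if some input is $\h$, and output $\g$ otherwise. It also has the generators $T$ and $sE$, with all inputs $\h$ and output $\g$. Formulas \eqref{eq:diff} respect these colours, since every term of $m_\bT$ contains a copy of $\iota$, and they define the differential.

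An algebra over $H_0(\cM^{\mathrm{rel}}_\lambda(\cP))$ is a $\cP$-algebra $\g\oplus\h$, with subalgebra $\g$ and ideal $\h$, together with a map $T:\h\to\g$ such that each $\rho(q)$ vanishes on $\h$. This is an {\bf $\cO$-operator of weight $\lambda$} with respect to an action of $\g$ on $\h$. For strict graded Lie algebras, \eqref{eq:diff} gives the homotopy $\cO$-operators of \cite{TBGS} with $T_0=0$.

\begin{thm}\label{thm:rel}
The dg operad $\cM^{\mathrm{rel}}_\lambda(\cP)$ is a minimal model of the coloured operad of $\cO$-operators of weight $\lambda$ if and only if $\cP$ splits exactly.
\end{thm}

\begin{proof}
Fix the set $C\subset S$ of inputs of colour $\h$, and let $Z'$ be spanned by the $z_i$ with $i\notin C$. The colours of the inputs of a tree determine all its other colours. So the sum of the two components with these inputs is the subcomplex $\cM^C\subset\cM_\lambda(\cP)(S)$ spanned by the trees which can be coloured.

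To a monomial $\prod_I t_I^{a_I}\prod_{v\in U}\xi_v$ in \eqref{eq:kos}, attach the multiset $N$ consisting of $a_I$ copies of each $I$ and of the inputs of all $v\in U$. Let $V$ be spanned by the $z_J$ with $J\in N$. The monomial can be coloured exactly when $N$ has no repetition and each $J\in N$ contains an element of $C$ lying in no smaller member of $N$. This says that the vectors $z_{J\cap C}$, $J\in N$, are independent. Equivalently,
\[
|N|=\dim V\quad\text{and}\quad V\cap Z'=0 .
\]

For $\lambda=0$ the differential of \eqref{eq:kos} preserves $|N|$ and $V$. So the colourable part of each Koszul complex is a direct summand. Its homology lies in degree $0$ and has the colourable normal monomials as a basis. The terms involving $\lambda$ lower $|N|$, so filtering by $|N|$ gives the same conclusion for every $\lambda$.

As in Proposition~\ref{pro:model}, $\pi$ therefore maps $\cM^C$ quasi-isomorphically onto the part of \eqref{eq:tree} spanned by the colourable normal monomials. This set of monomials is closed under taking divisors, so $\Phi$ identifies that part with $\bigoplus_{V\cap Z'=0}K_V$. Each $K_V$ is a summand of $K_Z$, and $K_Z$ itself occurs when $C=S$. The theorem follows.
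\end{proof}

\section{Operads which split exactly}\label{sec:ex}

In this section we give two ways of verifying the criterion. The first uses enveloping algebras and does not require $\cP$ to be quadratic. The second uses Gr\"obner bases and is sharp for quadratic monomial operads.

\subsection{Enveloping algebras}

Put $\partial\cP(S)=\cP(S\sqcup\{*\})$. This is a right $\cP$-module, and $\partial\cP\circ_\cP A$ is the associative enveloping algebra of a $\cP$-algebra $A$. Khoroshkin \cite{Kh} showed that these enveloping algebras have the PBW property exactly when $\partial\cP$ is a free right module.

\begin{thm}\label{thm:pbw}
The operad $\cP$ splits exactly under either of the following conditions.
\begin{enumerate}
\item The right $\cP$-module $\partial\cP$ is free.
\item There are a Schur functor $W=W(X)$ without constant term and a bijective derivation $D$, functorial in the vector space $X$, from the free algebra $\cP(W)$ to the part of $\cP(W\oplus X)$ which is linear in the summand $X$.
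\end{enumerate}
\end{thm}

\begin{proof}
As a graded right module, $\partial\cP_\infty=G\circ\cP_\infty$, where $G$ is spanned by the trees all of whose vertices lie on the path from the root to $*$. For a left $\cP_\infty$-module $N$ with $N(\emptyset)=0$, put
\[
U(N)(S)=\bigoplus_{i\in S}(\partial\cP_\infty\circ_{\cP_\infty}N)(S\setminus\{i\})=\bigoplus_{i\in S}(G\circ N)(S\setminus\{i\}).
\]
Filter by the arity $r$ of $G$. The graded pieces of $G\circ N$ are $G(r)\otimes_{\mathbb S_r}N^{\otimes r}$, with the induced differential on $G$. Hence a map which is a quasi-isomorphism in arities less than $n$ induces a quasi-isomorphism on $U$ in arity $n$.

Let $\cB=\Pre(\cP_\infty)$, regarded as a left $\cP_\infty$-module through $q\mapsto q^*$. By \eqref{eq:comp},
\[
(i;q;b_1,\dots,b_r)\longmapsto q^{\{*\}}(x_i,b_1,\dots,b_r)
\]
defines a chain map $U(\cB)\to\cB$, where $x_i$ denotes the input $i$. It is bijective. Indeed, a tree in $\cB$ has one chosen input at each vertex. Following these from the root leads to a leaf $i$, and cuts the tree into an element of $G$ and the subtrees attached to it. By \eqref{eq:comp} again, the inverse $\delta:\cB\to U(\cB)$ is a derivation.

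(1) Let $\partial\cP=G_0\circ\cP$. Lifting $G_0$ to degree $0$ of $\partial\cP_\infty$ gives a quasi-isomorphism $G_0\circ\cP_\infty\to\partial\cP_\infty$. Its cone is an acyclic right module of the form $G'\circ\cP_\infty$. The complex of generators $G'$ is acyclic: in the least arity where it had homology, the filtration above would show that the cone has the same homology. The same filtration now shows that the cone stays acyclic after applying $-\circ_{\cP_\infty}\cB$. Thus
\[
\cB(S)\simeq\bigoplus_{i\in S}(G_0\circ\cB)(S\setminus\{i\}).
\]
By induction on $|S|$, the homology of $\cB(S)$ lies in degree $0$.

(2) The complex $U(\cP_\infty\circ W)$ maps onto the target of $D$ by a quasi-isomorphism. Lift $D|_W$, and extend the lift to a derivation $\widetilde D:\cP_\infty\circ W\to U(\cP_\infty\circ W)$. It is a quasi-isomorphism, as it induces $D$ on homology. Define a morphism of left modules $\varphi:\cP_\infty\circ W\to\cB$ by
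\[
\varphi(w)=\delta^{-1}U(\varphi)\widetilde D(w),\qquad w\in W .
\]
This is a recursion on the arity, because the right hand side uses $\varphi$ only in lower arities. The derivations $\delta\varphi$ and $U(\varphi)\widetilde D$ agree on $W$, so they are equal. By induction on the arity, $\varphi$ is a quasi-isomorphism. Hence $H_*(\cB)\cong\cP\circ W$ lies in degree $0$.
\end{proof}

\begin{ex}\label{ex:pbw}
By \cite{Kh}, condition (1) holds for pre-Lie algebras, Zinbiel algebras and pairs of compatible Lie brackets. It also holds for every operad with a Gr\"obner basis, quadratic or not, whose leading monomials are left combs.
\end{ex}

\begin{ex}\label{ex:perm}
Condition (2) holds for permutative and for diassociative algebras. The free algebras are spanned by words with one pointed letter; the words are commutative in the first case and not in the second. A product concatenates two words and keeps the point of one of them.

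Consider a pointed word in $W\oplus X$ with exactly one letter $x$ from $X$. If $x$ is pointed, call $x$ the core of the word. Otherwise the core consists of $x$ and the pointed letter, together with the letters between them in the diassociative case. Define $W$, recursively in the arity, as a copy of the space of cores, and let $D$ send each generator to the corresponding core.

Applying $D$ to the pointed letter $w$ of a word, and to no other letter, is a bijection from $\cP(W)$ to the target. In the remaining terms of the derivation $D$, the core contains both $w$ and a letter from $X$, so it has greater arity than $w$. Thus $D$ is triangular, and hence bijective.
\end{ex}

\subsection{Gr\"obner bases and a counterexample}

Let $\Delta$ be a finite indexed family of vectors in a finite-dimensional space $Y$. If $\Delta$ contains the zero vector, put $L(\Delta)=0$. Otherwise let $L(\Delta)$ be the span, in the fraction field of $\Sym(Y)$, of the reciprocals of the products of the bases of $Y$ contained in $\Delta$. For $B\subset\Delta$, let $\Delta/B$ be the image of $\Delta\setminus B$ in $Y/\mathrm{span}(B)$. Put
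\[
K(\Delta,B)=\bigoplus_{A\subset B}L(\Delta\setminus A),
\]
with $L(\Delta\setminus A)$ in degree $|A|$. The differential removes one element from $A$. Its components are the inclusions, or zero if the target is zero, with signs which make the squares anticommute.

\begin{lem}\label{lem:cube}
The homology of $K(\Delta,B)$ is $L(\Delta/B)$, placed in degree $|B|-\operatorname{rank}B$.
\end{lem}

\begin{proof}
We use induction on $|B|$, the case $B=\emptyset$ being clear. Let $\beta\in B$. If $\beta=0$, only the terms with $\beta\in A$ survive, and $K(\Delta,B)$ is $K(\Delta\setminus\beta,B\setminus\beta)$ shifted up by one.

If $\beta\ne0$, then for each $A\subset B\setminus\beta$ and $\Gamma=\Delta\setminus A$ there is an exact sequence
\[
0\to L(\Gamma\setminus\beta)\to L(\Gamma)\to L(\Gamma/\beta)\to0 .
\]
When no other member of $\Gamma$ lies in $\bk\beta$, it is the top degree of the deletion-restriction sequence for logarithmic forms \cite[Chapter~3]{OT}, and the last map is $f\mapsto(\beta f)|_{\beta=0}$. Otherwise the last term is zero and the first map is bijective. These sequences are compatible with shrinking $A$. So $K(\Delta,B)$ is quasi-isomorphic to $K(\Delta/\beta,B\setminus\beta)$.
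\end{proof}

Now let $\cP$ be a binary operad with a quadratic Gr\"obner basis as a shuffle operad \cite{DK10}. Call an internal edge of a tree monomial {\bf bad} if its two vertices form a leading monomial of the basis. The root edge and the leaves are never bad.

\begin{thm}\label{thm:gb}
If no tree monomial has a vertex whose three edges are all bad, then $\cP$ splits exactly. If the Gr\"obner basis consists of monomials, the converse holds as well.
\end{thm}

\begin{proof}
By \cite{Ho}, $\cP$ is Koszul, and the monomials $\mu$ all of whose internal edges are bad form a PBW basis of $\cP^!$ for the opposite order. The dual basis of $\cP^{\ac}$ consists of elements $b_\mu$, each equal to $\mu$ plus smaller monomials which have some internal edge that is not bad. In the infinitesimal decomposition of $b_\mu$, the coefficient of $b_{\mu'}\otimes b_{\mu''}$ is, up to sign, the coefficient in $b_\mu$ of the corresponding composite of $\mu'$ and $\mu''$.

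A tree $\tau$ decorated by elements $b_\mu$ has a composite monomial $\sigma$. It is determined by $\sigma$ and by the set $A$ of edges of $\sigma$ which are not in $\tau$. This is an arbitrary subset of the set $B_\sigma$ of bad edges. Filter $K_Z\cong\Pre(\cP_\infty)(S)$ by the order on $\sigma$. By the previous paragraph, the graded pieces are the complexes $K(\Delta_\sigma,B_\sigma)$, where $\Delta_\sigma=(z_I)_{I\in\sigma}$. The leaves are not bad and their vectors span $Z$. So, by Lemma~\ref{lem:cube}, such a piece has homology in positive degree exactly when
\begin{itemize}
\item[(a)] the vectors $z_I$ of the bad edges are linearly dependent, and
\item[(b)] their span contains the vector of no other edge of $\sigma$.
\end{itemize}

Assume (a) and (b). By (a) and the triangularity argument of Lemma~\ref{lem:basis}(2), some bad edge $I$ is a union of smaller bad edges. Choose a minimal edge $v\subset I$ which is contained in no bad edge smaller than $I$. Then $v$ is a vertex and both of its inputs are bad. By (b), the edge $v$ is bad too. This proves the first assertion.

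If the Gr\"obner basis consists of monomials, then $b_\mu=\mu$ and $K_Z$ is the direct sum of the graded pieces. Given a vertex with three bad edges, take for $\sigma$ the divisor formed by this vertex and its three neighbours. It has the shape $((x_1x_2)(x_3x_4))x_5$, up to relabelling. Its bad edges are $\{1,2\}$, $\{3,4\}$ and $\{1,2,3,4\}$, which satisfy (a) and (b). So $H_1(\Pre(\cP_\infty)(5))\ne0$.
\end{proof}

The next two operads do not have the PBW property \cite{Kh}. To order their monomials, mark some inputs of the generators. For each leaf, count the marked inputs on its path to the root, and compare the resulting vectors lexicographically. This comparison is compatible with shuffle compositions. Ties can be broken by a second comparison of the same kind, and finally by any admissible order.

\begin{ex}\label{ex:leib}
For Leibniz algebras, mark the left argument of the bracket. In the identity
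\[
[[x,y],z]=[x,[y,z]]-[y,[x,z]]
\]
the leaves $(x,y,z)$ have counts $(2,1,0)$ on the left and $(1,1,0)$ in both terms on the right. So the left hand side is the leading monomial for every labelling. The monomials without bad edges are the $n!$ right-normed brackets. Since $n!$ is the dimension of the operad in arity $n$, the relations form a Gr\"obner basis. The right argument of a bracket is never a bad edge, so Theorem~\ref{thm:gb} applies.
\end{ex}

\begin{ex}\label{ex:pois}
For Poisson algebras, first mark the second input of the bracket, and break ties by marking the first input of the product. The relations, with the leading monomials on the left, are
\begin{align*}
(x_1x_2)x_3&=x_1(x_2x_3),&\{x_1,\{x_2,x_3\}\}&=\{\{x_1,x_2\},x_3\}-\{\{x_1,x_3\},x_2\},\\
(x_1x_3)x_2&=x_1(x_2x_3),&\{x_1,x_2x_3\}&=\{x_1x_2,x_3\}+\{x_1x_3,x_2\},
\end{align*}
\[
\{x_1,x_2\}x_3=\{x_1x_3,x_2\}+x_1\{x_2,x_3\},\qquad \{x_1,x_3\}x_2=\{x_1x_2,x_3\}-x_1\{x_2,x_3\}.
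\]
Thus an internal edge is bad exactly when it is the first input of a product or the second input of a bracket. The number $a_n$ of monomials of arity $n$ without bad edges satisfies $a_n=a_{n-1}+(n-1)a_{n-1}$. So $a_n=n!$, the dimension of the Poisson operad, and the relations form a Gr\"obner basis. Each vertex has an input which is never bad, so Theorem~\ref{thm:gb} applies.
\end{ex}

Combining Examples~\ref{ex:first}, \ref{ex:pbw}, \ref{ex:perm}, \ref{ex:leib} and~\ref{ex:pois} with Theorems~\ref{thm:main} and~\ref{thm:rel} gives the following.

\begin{cor}
Let $\cP$ be the associative, Lie, commutative, Poisson, pre-Lie, permutative, Leibniz, Zinbiel, dendriform or diassociative operad. For every $\lambda$, formulas \eqref{eq:diff} define minimal models of the operads of Rota-Baxter operators and of $\cO$-operators of weight $\lambda$ on $\cP$-algebras. The operads $\Pre(\cP)$ and $\Post(\cP)$ are Koszul.
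\end{cor}

Finally, Koszulness of $\cP$ alone is not enough, so the condition in \eqref{eq:intro} cannot be dropped.

\begin{ex}\label{ex:nil}
Let $\cP$ be the operad of commutative algebras with $(xy)z=0$. Its relations are quadratic monomials, so it is Koszul, and every internal edge is bad. By Theorem~\ref{thm:gb} it does not split exactly. More precisely, in arity $5$ the monomials satisfying (a) and (b) are the $15$ of shape $((x_1x_2)(x_3x_4))x_5$. For this monomial $L(\Delta_\sigma/B_\sigma)$ is spanned by $1/(z_1z_3z_5)$. Hence
\[
\dim H_1\big(\Pre(\cP_\infty)(5)\big)=15 .
\]
By Theorem~\ref{thm:main}, $H_1(\cM_\lambda(\cP)(5))\ne0$ for every weight and every admissible differential.
\end{ex}

\begin{rmk}
For binary quadratic $\cP$, the operad $\Pre(\cP)$ is the Manin black product of $\cP$ with the pre-Lie operad \cite{BBGN}. That Manin products need not preserve Koszulness was observed by Vallette \cite{Val}, also by means of a nilpotent operad.
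\end{rmk}

\end{document}
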